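\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Cert}{Cert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\title{Lower Bounds Against Real Polynomials of Linear Degree:\\
Passing the $\sqrt{n}$ Barrier in Characteristic Zero}
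\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often a real polynomial of low degree can equal an explicit Boolean function. The method of Razborov and Smolensky gives functions on $n$ bits that need degree $\Omega(\sqrt n)$ to be computed on most inputs. Over $\F_2$, Viola obtained a nearly linear bound for a function in $\ENP$. Over the reals the best bound has remained $\Omega(\sqrt n)$, even for $\ENP$.

We prove linear and nearly linear bounds over every field of characteristic zero. They hold at all large input lengths, with no restriction on the coefficients.
\begin{itemize}
\item A function in $\ENP$ differs from every polynomial of degree at most $n/200$ on a $1/\poly(n)$ fraction of its inputs. Its probabilistic degree is therefore $\Omega(n/\log n)$ for constant error, and $\Theta(n)$ for error $n^{-\Omega(1)}$.
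\item For each constant $\eta>0$, a function in $\ENP$ agrees with every polynomial of degree $o(n/\log n)$ on at most a $1/2+\eta$ fraction of its inputs. For degree $n^{1-\Omega(1)}$, the advantage $\eta$ can be made polynomially small.
\end{itemize}
The main tool is a deterministic test that decides, in much less than $2^n$ time, whether a polynomial of linear degree vanishes everywhere outside a given sparse subset of the cube. The proofs are elementary and use no PCPs.
\end{abstract}

\newpage

\section{Introduction}

A random Boolean function on $n$ bits is far from every polynomial of degree $0.49n$. How hard is it to name one function with a property of this kind? The question is at the center of the polynomial method in circuit complexity, and it is usually phrased in terms of \emph{probabilistic degree}. The $\eps$-error probabilistic degree of $f:\zo^n\to\zo$ over a field $\F$ is the least $d$ for which some random polynomial $\bP$ over $\F$, of degree at most $d$, satisfies $\Pr[\bP(x)\neq f(x)]\le\eps$ for every $x\in\zo^n$. The classical lower bound comes from the work of Razborov and Smolensky.

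\begin{theorem}[\cite{Raz87,Smo87,Smo93}]\label{thm:rs}
Over every field, and for $2^{-n}\le\eps\le 1/3$, Majority has $\eps$-error probabilistic degree $\Omega(\sqrt{n\log(1/\eps)})$.
\end{theorem}

Over the reals, Aspnes, Beigel, Furst and Rudich~\cite{ABFR94} proved a bound of the same order for Parity. No symmetric function does better~\cite{AW15}. Recently, Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola~\cite{CHLLTV26} showed that, over any field, a polynomial of degree $d$ agrees with the XOR of $k$ majorities of $\ell$ bits on at most a $\frac12+\frac12(4d/\sqrt\ell)^k$ fraction of inputs; see also Li~\cite{Li26}. This is a very large improvement for small $d$, but it too gives nothing once $d\ge\sqrt n$.

Over $\F_2$, one can pass $\sqrt n$ by allowing the hard function to lie in $\ENP=\mathsf{TIME}[2^{O(n)}]^{\NP}$ and applying Williams' algorithmic method~\cite{Wil13,Wil14}.

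\begin{theorem}[\cite{Vio20}]\label{thm:viola}
Some function in $\ENP$ has constant-error probabilistic degree $\Omega(n/\log^2 n)$ over $\F_2$.
\end{theorem}

The same method has produced rigid matrices over small finite fields~\cite{AC19,BHPT20,HV21}, and strong correlation bounds over $\F_2$~\cite{CLW20,CL21}. The matrices of~\cite{BHPT20,HV21} raise the bound in Theorem~\ref{thm:viola} to $\Omega(n/(\log n\log\log n))$.

\paragraph*{What happens in characteristic zero?}
Razborov and Viola~\cite{RV13} singled out real polynomials, with every non-Boolean value counted as a mistake, as a basic model for correlation bounds. Theorem~\ref{thm:viola} and its successors do not apply to this model. A real polynomial can be assumed to have rational coefficients, but it need not have a reduction modulo $2$. Its denominators may have exponentially many bits, so the least prime $p$ dividing none of them may be exponentially large. The counting algorithms behind the results above multiply the degree by $p-1$, and are useless for such $p$. To our knowledge, Theorem~\ref{thm:rs} has not been improved in characteristic zero for any function in $\ENP$.

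\begin{question}\label{q:main}
Does some function in $\ENP$ have constant-error probabilistic degree $\omega(\sqrt n)$ over the reals? Can the degree be as large as $n^{1-o(1)}$?
\end{question}

\subsection{Question~\ref{q:main} Has a Positive Answer}

Our main theorem rules out polynomials of linear degree. We write $f_n$ for the restriction of $f$ to inputs of length $n$.

\begin{theorem}\label{thm:main}
There are a function $f\in\ENP$ and a positive integer $C$ such that the following holds for all sufficiently large $n$. Every polynomial of degree at most $n/200$, over any field of characteristic zero, differs from $f_n$ on more than $2^n/n^C$ points of $\zo^n$.
\end{theorem}

At this error rate, Theorem~\ref{thm:rs} gives degree $\Omega(\sqrt{n\log n})$. It reaches linear degree only for exponentially small error. Standard error reduction turns Theorem~\ref{thm:main} into a bound for every error rate.

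\begin{corollary}\label{cor:pdeg}
For all sufficiently large $n$ and all $\eps\in(0,1/3]$, the $\eps$-error probabilistic degree of $f_n$ in characteristic zero is
\[
\Omega\left(n\cdot\min\left\{1,\frac{\log(1/\eps)}{\log n}\right\}\right).
\]
\end{corollary}

This is $\Omega(n/\log n)$ for $\eps=1/3$, and it is optimal up to a constant factor for $\eps\le n^{-\Omega(1)}$. We also obtain correlation bounds in the model of Razborov and Viola.

\begin{theorem}\label{thm:corr}
There is a constant $\gamma>0$ with the following property. Let $\eta=\eta(n)\in[1/n,1/4]$ be rational and computable in time $\poly(n)$. Then there is a function $h\in\ENP$ such that, for all sufficiently large $n$, every polynomial $P$ over a field of characteristic zero with
\[
\deg P\le\frac{\gamma\,\eta^2\, n}{\log n\cdot\log(1/\eta)}
\]
satisfies $\Pr_x[P(x)=h_n(x)]\le 1/2+\eta$ for uniform $x\in\zo^n$.
\end{theorem}

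Three things remain open: removing the $\log n$ factor at constant error, treating fields of large positive characteristic, and finding such a function in $\mathsf{P}$ or $\NP$.

\subsection{Intuition}\label{subsec:int}

We follow the plan of~\cite{Wil13}. Take a nondeterministic computation that cannot be sped up, and encode it by local constraints on a truth table $w:\zo^n\to\zo$. If $w$ were close to a polynomial $P$ of low degree, we would like to guess $P$ and check the constraints too quickly. The encoding costs a factor $\poly(n)$, so the check must take time $2^n/n^{k}$ for a large constant $k$.

Suppose first that $P$ equals $w$ everywhere. A typical family of constraints says that, for each $x$, we have $w(x\oplus\alpha_i)=b_i$ for at least one $i\in\{1,2,3\}$. Consider
\[
Q(x)=\prod_{i=1}^3\bigl(P(x\oplus\alpha_i)-b_i\bigr)^2 .
\]
Since $Q$ is nonnegative, all $2^n$ constraints hold exactly when $\sum_xQ(x)=0$, and this sum can be read from the coefficients. Williams~\cite{Wil18} used such a sum of squares to test whether a linear combination of circuits is Boolean-valued. Vyas and Williams~\cite{VW20} used squaring to turn exact equality tests into nonnegative witnesses, whose local constraints are then checked by vanishing sums. Both works assume that the representation is correct on every input.

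Now let $P$ be wrong on a small set. The usual remedy is a PCP, which tolerates a few violated constraints. That does not help here. The wrong values can be doubly exponential in $n$, and a single one can dominate the sum. So the sum tells us almost nothing about the number of violated constraints.

We deal with the errors by \emph{writing all of them down}. If they form a $2^{-t}$ fraction of the cube, where $t$ is a large multiple of $\log n$, we have time to guess the whole list. Let $B$ be the set of $x$ whose constraint touches the list. What we then need is
\begin{equation}\label{eq:subtract}
\sum_{x\notin B}Q(x)=\sum_{x}Q(x)-\sum_{x\in B}Q(x).
\end{equation}
The huge values cancel exactly in \eqref{eq:subtract}. However, we cannot evaluate $Q$ at the points of $B$ one by one. Our budget is $\poly(n)$ steps per point, while $Q$ has exponentially many terms and its values have exponentially many bits.

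Instead we compute the low-degree Fourier coefficients of the set $B$. They are small integers, they do not depend on $Q$, and they determine the last sum in \eqref{eq:subtract}. Split the variables into blocks of size $t$. A monomial of degree $n/20$ meets some block in at most $t/10$ variables, and a block has at most $2^{t/2}$ subsets of that size. For each block and each such subset, we sum out the block and transform a table with only $2^{n-t}$ entries. The total time is $2^{n-t/2}\poly(n)$, which is fast enough. Assigning each monomial to a block that it (nearly) misses goes back to H{\aa}stad and Goldmann~\cite{HG91}. The task is also similar in spirit to the much harder one of computing a sparse set of entries of a thin matrix product, solved by Alman and Vassilevska Williams~\cite{AV26}.

To obtain hardness at every large input length, we use the diagonalization of Fortnow and Santhanam~\cite{FS16}, together with the binary search by which Chen, Lyu and Williams~\cite{CLW20} made it constructive. We include the short argument in the form that we need.

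\section{Preliminaries and Organization}

Logarithms are to base $2$. We identify bit strings with integers in binary, most significant bit first. A \emph{subcube} is a subset of $\zo^n$ obtained by fixing some coordinates. We use the estimate $\sum_{i\le\delta n}\binom ni\le2^{H(\delta)n}$ for $\delta\le1/2$, where $H$ is the binary entropy. Note that $H(1/10)<1/2$ and $H(1/200)<1/20$.

\paragraph*{Polynomial Notation.}
For $S\subseteq[n]$ let $\chi_S(x)=\prod_{i\in S}(1-2x_i)$. On the cube, $\chi_S\chi_T=\chi_{S\triangle T}$ and $\chi_S(x\oplus\alpha)=\chi_S(\alpha)\chi_S(x)$. In characteristic zero, the $\chi_S$ with $|S|\le d$ span the functions computed by polynomials of degree at most $d$.

\begin{definition}
For $f:\zo^n\to\zo$, let $\err_d(f)$ be the minimum of $\Pr_x[P(x)\ne f(x)]$ over real polynomials $P$ of degree at most $d$, with $x$ uniform. Let $\pdeg_\eps(f)$ be the $\eps$-error probabilistic degree of $f$ over the reals.
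\end{definition}

The following standard lemma bounds the coefficients; compare~\cite{Wil18}.

\begin{lemma}\label{lem:rational}
Suppose that a polynomial of degree at most $d$, over a field of characteristic zero, agrees with $f:\zo^n\to\zo$ on a set $Z$. Let $M=\sum_{i\le d}\binom ni$. Then there are integers $q\ge1$ and $p_S$, all of absolute value at most $M^M$, such that
\[
\sum_{|S|\le d}p_S\,\chi_S(x)=q\cdot f(x)\qquad\text{for all }x\in Z.
\]
\end{lemma}

\begin{proof}
Consider the equations $\sum_{|S|\le d}\xi_S\chi_S(x)=f(x)$, for $x\in Z$, in $M$ unknowns $\xi_S$. All their entries lie in $\{0,\pm1\}$. They have a solution in an extension of $\Q$, hence in $\Q$. Choose a nonsingular square submatrix of maximum order, set the unknowns outside it to zero, and apply Cramer's rule. The numerators and the common denominator are determinants of order at most $M$, so they are at most $M!\le M^M$ in absolute value.
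\end{proof}

Thus the possible sets of agreement do not depend on the field of characteristic zero, and it suffices to prove our theorems over the reals.

\paragraph*{Error Reduction.}
It is well known that majority voting works even when the wrong values are arbitrary reals.

\begin{lemma}\label{lem:majority}
Let $X\subseteq\zo^n$ and $\eps\le1/2$. Let $\bP$ be a random real polynomial of degree at most $d$ such that $\Pr[\bP(x)\ne f(x)]\le\eps$ for every $x\notin X$. Then for every odd $k$,
\[
\err_{kd}(f)\le |X|/2^n+\bigl(4\eps(1-\eps)\bigr)^{k/2}.
\]
\end{lemma}

\begin{proof}
Substitute $k$ independent copies of $\bP$ into the multilinear polynomial for Majority on $k$ bits. If more than half of the variables of that polynomial are fixed to a bit $b$, what remains is a multilinear polynomial equal to $b$ on a cube, so it is identically $b$. The composition is therefore correct at $x$ whenever most of the copies are. For $x\notin X$, the Chernoff bound shows that this fails with probability at most $(4\eps(1-\eps))^{k/2}$. Now fix the copies by averaging.
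\end{proof}

\paragraph*{Machine Model.}
A \emph{program} is a fixed nondeterministic random-access machine with a constant number of registers. It is run with words of $O(n)$ bits. At the start, the memory is zero and the registers hold a few integer \emph{parameters} below $2^n$, among them $n$ and the input length $N$. The \emph{state} consists of the registers and the program counter.

In each step the machine receives one bit, reads the word at an address determined by its state, overwrites that word, and changes state. The bits received in the first $N$ steps are the input, and these steps copy it to memory. All later bits are nondeterministic guesses. After halting, the machine leaves its state and memory unchanged. The address, the new word and the next state are computed by Boolean circuits that can be built in time $\poly(n)$.

\subsection{Organization}

Section~\ref{sec:shift} encodes computations by constraints that interact well with polynomials. Section~\ref{sec:verify} shows how to check such constraints quickly on a truth table that is close to low degree. Section~\ref{sec:main} combines the two, proving Theorem~\ref{thm:main} and Corollary~\ref{cor:pdeg}. Theorem~\ref{thm:corr} is proved in Section~\ref{sec:corr}.

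\section{From Programs to Shift Formulas}\label{sec:shift}

We want constraints in which each queried position is a fixed shift of the index of the constraint, because shifts preserve degree.

\begin{definition}
A \emph{shift clause} of dimension $n$ consists of a subcube $K\subseteq\zo^n$ and three pairs $(\alpha_i,b_i)\in\zo^n\times\zo$, not necessarily distinct. A real-valued function $G$ on $\zo^n$ \emph{satisfies} it if
\[
\text{for every }x\in K\text{ there is an }i\in\{1,2,3\}\text{ with }G(x\oplus\alpha_i)=b_i .
\]
A \emph{shift formula} $\Phi$ is a nonempty list of shift clauses. A \emph{solution} of $\Phi$ is a Boolean function $w$ that satisfies all of them. We say that $w$ \emph{extends} a string $u$ if $u$ is a prefix of the truth table of $w$.
\end{definition}

\begin{lemma}\label{lem:shift}
For every program $D$ there is a positive integer $a$ such that the following holds for all large $n$. Let $\ell=n-\lceil a\log n\rceil$. Given the parameters of $D$, with input length $N<2^\ell$, one can construct in time $\poly(n)$ a shift formula $\Phi$ of dimension $n$ with at most $n^a$ clauses. For every $u\in\zo^N$, the formula $\Phi$ has a solution extending $u$ if and only if $D$ has an accepting run on $u$ of fewer than $2^\ell$ steps.
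\end{lemma}

The proof is the usual quasilinear Cook--Levin reduction by sorting and routing the memory accesses~\cite{GS89,PS94}. We only have to keep track of the form of the queries, as Ben-Sasson and Viola~\cite{BV14} do for PCPs.

\begin{proof}
Write a point of $\zo^n$ as $(j,\tau)$, with $j\in\zo^{n-\ell}$ and $\tau\in\zo^\ell$. Call $w(j,\cdot)$ the $j$th \emph{track} of $w$. There are at least $n^a$ tracks, and the truth table begins with track $0$.

A \emph{local condition} is given by a subcube $K'\subseteq\zo^\ell$, a shift $e\in\zo^\ell$, and a fan-in two circuit of size $\poly(n)$ that reads some tracks at $\tau$ and at $\tau\oplus e$. It demands that the circuit accept for all $\tau\in K'$. To express it by shift clauses, give each gate a fresh track, whose entry at $\tau$ is the value of the gate. The correctness of a gate, and the acceptance of the output, are each stated by $O(1)$ clauses with at most three literals. Take $K=\{0\}\times K'$. For $x=(0,\tau)\in K$, track $j$ is read at $x\oplus(j,0)$ or at $x\oplus(j,e)$, so these are shift clauses.

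A condition relating $\tau$ to $\tau+1$, for all $\tau<2^\ell-1$, is a conjunction of $\ell$ local conditions. Indeed, on the subcube of strings ending in $01^i$, adding one is the same as flipping the last $i+1$ bits.

A \emph{record} consists of a time, a state, a received bit, an address, an old word and a new word. It has $O(n)$ bits. We reserve tracks for records $R_0(\tau),\dots,R_{2\ell-1}(\tau)$, with the received bit of $R_0(\tau)$ on track $0$. We impose the following conditions.
\begin{enumerate}
\item \emph{Clock.} The time in $R_0(\tau)$ is $\tau$. This takes one condition for each of the $2\ell$ subcubes that fix one bit of $\tau$.
\item \emph{Steps.} The address and new word in $R_0(\tau)$ are those that $D$ determines from the state, received bit and old word in $R_0(\tau)$. So is the state in $R_0(\tau+1)$, for $\tau<2^\ell-1$. The state in $R_0(0)$ is the initial one, and the state in $R_0(2^\ell-1)$ is accepting.
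\item \emph{Routing.} Let $(i_1,\dots,i_{2\ell-1})=(1,2,\dots,\ell,\dots,2,1)$, and let $e_i$ be the $i$th unit vector. For each $k\in[2\ell-1]$ and each $\tau$, the records $R_k(\tau),R_k(\tau\oplus e_{i_k})$ are the records $R_{k-1}(\tau),R_{k-1}(\tau\oplus e_{i_k})$ in one of the two orders.
\item \emph{Memory.} In the list $R_{2\ell-1}$, the pairs (address, time) increase lexicographically. If a record has the same address as its predecessor, its old word is the predecessor's new word. Every other record has old word zero.
\end{enumerate}

Suppose these conditions hold. By the third, $R_{2\ell-1}$ is a permutation of $R_0$. By the first and fourth, each step reads the word last written to its address, or zero if there is none. By the second, $R_0$ is then an accepting run, whose input is the first $N$ bits of track $0$. Conversely, an accepting run of fewer than $2^\ell$ steps gives a list $R_0$. The third condition describes a Bene\v{s} network, which can realize every permutation~\cite{Ben65}, in particular the one that sorts $R_0$. So all the conditions can be met.

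We have used $O(n)$ local conditions. The numbers of tracks and clauses are bounded by a polynomial in $n$ that depends only on $D$. Choose $a$ so that $n^a$ exceeds it.
\end{proof}

\section{Verifying Solutions That Are Close to Low Degree}\label{sec:verify}

We begin with the algorithm for sparse sets described in Section~\ref{subsec:int}.

\begin{lemma}\label{lem:fourier}
Given an integer $t\in[n]$ and a list of the elements of a set $B\subseteq\zo^n$, one can compute the sums $\sum_{x\in B}\chi_S(x)$, for all $S\subseteq[n]$ with $|S|\le n/20$, in deterministic time
\[
2^{t/2}\cdot\bigl(|B|+2^{n-t}\bigr)\cdot\poly(n).
\]
\end{lemma}

\begin{proof}
Fix $\lfloor n/t\rfloor\ge n/(2t)$ disjoint blocks $I\subseteq[n]$ of size $t$. For every block $I$ and every $R\subseteq I$ with $|R|\le t/10$, build the table
\[
T_{I,R}(y)=\sum_{x\in B:\ x|_{[n]\setminus I}=y}\chi_R(x),\qquad y\in\zo^{[n]\setminus I},
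\]
by one pass through $B$. Apply the fast Walsh--Hadamard transform to this table. In time $2^{n-t}\poly(n)$, it yields
\[
\sum_yT_{I,R}(y)\,\chi_{S'}(y)=\sum_{x\in B}\chi_{R\cup S'}(x)\qquad\text{for all }S'\subseteq[n]\setminus I.
\]
There are at most $n2^{H(1/10)t}\le n2^{t/2}$ tables, and all numbers have $O(n)$ bits. This gives the running time. If $|S|\le n/20$, then by averaging some block $I$ has $|S\cap I|\le t/10$. The sum for $S$ therefore appears in the transform of $T_{I,S\cap I}$.
\end{proof}

\begin{lemma}\label{lem:verify}
There is a deterministic algorithm $V$ with the following behavior. Let $n$ be large, let $1\le t\le n/2$ be an integer, put $L=2n\cdot2^{n-t}$, and suppose $2L\le2^n$. Given $n$, $t$, a shift formula $\Phi$ of dimension $n$ with $m$ clauses, a string $u\in\zo^{2L}$ and a certificate $z\in\zo^L$, the algorithm runs in time $m\cdot2^{n-t/2}\poly(n)$, for a fixed polynomial. Moreover:
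\begin{itemize}
\item {\bf Soundness.} If $V(\Phi,u,z)$ accepts for some $z$, then $\Phi$ has a solution extending $u$.
\item {\bf Completeness.} If $\Phi$ has a solution $w$ extending $u$ with $\err_{n/200}(w)\le2^{-t}$, then $V(\Phi,u,z)$ accepts for some $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\sum_{i\le n/200}\binom ni\le2^{n/20}$.

\medskip\noindent\textbf{Reading the certificate:}
The string $z$ encodes
\begin{itemize}
\item integers $q\ge1$ and $p_S$ for $|S|\le n/200$, each written as a sign and $nM$ bits;
\item a set $E_0\subseteq\zo^n$ of at most $2^{n-t}$ points, with a bit $\lambda(x)$ for each $x\in E_0$.
\end{itemize}
These data take at most $(M+1)(nM+1)+n+(n+1)2^{n-t}\le L$ bits, since $M^2\le2^{n/10}$ and $2^{n-t}\ge2^{n/2}$. Malformed certificates are rejected. Let $E$ consist of $E_0$ and the first $2L$ points of the cube. On those first points, set $\lambda$ according to $u$, overriding $z$ if necessary. Then $|E|\le5n2^{n-t}$. Define
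\[
P=\sum_{|S|\le n/200}p_S\chi_S,\qquad\qquad
G(x)=\begin{cases}\lambda(x)&\text{if }x\in E,\\ P(x)/q&\text{otherwise.}\end{cases}
\]
The algorithm will accept exactly when $G$ satisfies every clause of $\Phi$.

\medskip\noindent\textbf{Soundness and completeness:}
Suppose $G$ satisfies every clause. Let $w(x)=1$ if $G(x)=1$, and let $w(x)=0$ otherwise. Then $w$ agrees with $G$ wherever $G$ is Boolean, so $w$ is a solution extending $u$.

Conversely, let $w$ be a solution extending $u$, and suppose a polynomial of degree at most $n/200$ equals $w$ outside a set $E_0$ of at most $2^{n-t}$ points. Take $q$ and the $p_S$ from Lemma~\ref{lem:rational}; they fit because $M^M<2^{nM}$. Let $\lambda=w$ on $E_0$. For this certificate, $G=w$.

\medskip\noindent\textbf{Reducing a clause to eight sums:}
Fix a clause, with subcube $K$ and pairs $(\alpha_i,b_i)$. For $J\subseteq\{1,2,3\}$, let $A_J$ be the set of $x\in K$ such that
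\begin{itemize}
\item $x\oplus\alpha_i\notin E$ for all $i\in J$, and
\item $x\oplus\alpha_i\in E$ and $\lambda(x\oplus\alpha_i)\ne b_i$ for all $i\notin J$.
\end{itemize}
Also let
\[
Q_J(x)=\prod_{i\in J}\bigl(P(x\oplus\alpha_i)-q\,b_i\bigr)^2,
\]
with $Q_\emptyset=1$. If $x\in K$ lies in no $A_J$, then one of the listed bits satisfies the clause at $x$. If $x\in A_J$, then the clause holds at $x$ if and only if $Q_J(x)=0$. Each $Q_J$ is nonnegative. Hence $G$ satisfies the clause if and only if
\begin{equation}\label{eq:test}
\sum_{x\in A_J}Q_J(x)=0\qquad\text{for all }J\subseteq\{1,2,3\}.
\end{equation}

\medskip\noindent\textbf{Computing the sums:}
Let $B$ be the set of $x\in K$ with $x\oplus\alpha_i\in E$ for some $i$. Then $|B|\le3|E|$. We have $A_J\subseteq B$ for $J\ne\{1,2,3\}$, and $A_{\{1,2,3\}}=K\setminus B$. After sorting $E$, we can list $B$ and the seven sets $A_J\subseteq B$ in time $|E|\poly(n)$. Apply Lemma~\ref{lem:fourier} to these eight sets, in total time $2^{n-t/2}\poly(n)$. The sum of $\chi_S$ over $K$ is zero if $S$ contains a free coordinate of $K$; otherwise $\chi_S$ is constant on $K$. Subtracting the sum over $B$ gives the sum over $K\setminus B$. We now know $\sum_{x\in A_J}\chi_S(x)$ for every $J$ and every $|S|\le n/20$.

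Each function $P(x\oplus\alpha_i)-qb_i$ is a combination of the same $M$ characters as $P$, with integer coefficients of $O(nM)$ bits. Multiplying out at most six such factors writes $Q_J$ as a sum of at most $M^6$ terms. Each term is an integer of $O(nM)$ bits times a character $\chi_S$ with $|S|\le6n/200\le n/20$. So schoolbook arithmetic evaluates the sums in \eqref{eq:test} exactly, in additional time
\[
M^8\poly(n)\le2^{2n/5}\poly(n)\le2^{n-t/2}\poly(n).
\]
Repeating this for each of the $m$ clauses gives the stated bound.
\end{proof}

\section{Main Result}\label{sec:main}

We now prove Theorem~\ref{thm:main}. It follows from the next statement, since a machine for $f$ can build the whole truth table of $f_n$ and look up its input.

\begin{theorem}\label{thm:construct}
There are a positive integer $C$ and a deterministic algorithm with an $\NP$ oracle that, given any sufficiently large $n$, prints in time $2^{O(n)}$ the truth table of a function $f_n:\zo^n\to\zo$ with $\err_{n/200}(f_n)>n^{-C}$.
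\end{theorem}

\begin{proof}
\textbf{The diagonal program:}
We define a program $D$ with parameters $n$, $t$ and $N=2L$, where $L=2n2^{n-t}$. Its input is a concatenation $y\circ z$ of two $L$-bit strings. It reads $y$ as a padded description of a shift formula $\Phi_y$ of dimension $n$, rejecting if $y$ is not one. It regards $z$ both as a certificate and as an integer in $\{0,\dots,2^L-1\}$. It then does the following.
\begin{enumerate}
\item If $V(\Phi_y,\,y\circ0^L,\,z)$ accepts, reject.
\item If $z=2^L-1$, accept.
\item Guess $z'\in\zo^L$, and accept if and only if $V(\Phi_y,\,y\circ(z+1),\,z')$ accepts.
\end{enumerate}
Suppose that $n$ and $t$ are as in Lemma~\ref{lem:verify} and that $\Phi_y$ has $m$ clauses. Then every run of $D$ takes at most $m\,n^\kappa\,2^{n-t/2}$ steps, including the time to read the input, for an absolute integer constant $\kappa$.

\medskip\noindent\textbf{Choosing the parameters:}
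Let $a$ be the constant that Lemma~\ref{lem:shift} assigns to $D$. Since $t$ is only a parameter of the fixed program $D$, neither $a$ nor $\kappa$ depends on $t$. Put
\[
t=\lceil2(2a+\kappa+1)\log n\rceil,\qquad C=2(2a+\kappa+1)+1,\qquad\ell=n-\lceil a\log n\rceil .
\]
For large $n$ we have $t\le n/2$, $2^{-t}\ge n^{-C}$ and $2L<2^\ell$. Let $\Phi$ be the formula of Lemma~\ref{lem:shift} for $D$ with these parameters. It does not depend on the input of $D$, and its description has $\poly(n)\le L$ bits. From now on, let $y$ be the padded description of $\Phi$. On every input $y\circ z$, all runs of $D$ take at most
\[
n^{a+\kappa}\,2^{n-t/2}\le2^n/n^{a+1}<2^\ell
\]
steps. So $\Phi$ has a solution extending $y\circ z$ exactly when $D$ accepts $y\circ z$.

For $0\le z<2^L$, define two statements:
\begin{align*}
\Sol(z)&:\quad\Phi\text{ has a solution extending }y\circ z;\\
\Cert(z)&:\quad V(\Phi,\,y\circ z,\,z')\text{ accepts for some }z'\in\zo^L.
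\end{align*}
Declare $\Cert(2^L)$ to be true. The soundness of $V$ and the definition of $D$ give, for all $z<2^L$,
\begin{align}
\Cert(z)&\implies\Sol(z),\label{eq:sound}\\
\Sol(z)&\iff V(\Phi,\,y\circ0^L,\,z)\text{ rejects, and }\Cert(z+1)\text{ holds}.\label{eq:diag}
\end{align}

\begin{claim}\label{clm:zero}
$\Cert(0)$ is false.
\end{claim}
\begin{proof}
Suppose $V(\Phi,y\circ0^L,z^*)$ accepts. Starting from $\Cert(0)$ and applying \eqref{eq:sound} and \eqref{eq:diag} alternately, we get $\Sol(z)$ for every $z<2^L$. But $\Sol(z^*)$ and \eqref{eq:diag} imply that $V(\Phi,y\circ0^L,z^*)$ rejects.
\end{proof}

\noindent\textbf{Finding the hard truth table:}
By Claim~\ref{clm:zero}, the first condition on the right of \eqref{eq:diag} always holds. Hence $\Sol(z)$ is equivalent to $\Cert(z+1)$.

Each statement $\Cert(z)$ is an $\NP$ query of length $2^{O(n)}$. We know that $\Cert(0)$ is false and $\Cert(2^L)$ is true. Bisect the interval between them repeatedly, always keeping a false left end and a true right end. After $L$ queries we have a $z$ for which $\Cert(z)$ is false and $\Cert(z+1)$ is true. For this $z$, the formula $\Phi$ has a solution extending $y\circ z$. Let $f_n$ be the lexicographically first one. It is found with at most $2^n$ further $\NP$ queries of length $2^{O(n)}$.

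If $\err_{n/200}(f_n)$ were at most $2^{-t}$, the completeness of $V$ would make $\Cert(z)$ true. Therefore $\err_{n/200}(f_n)>2^{-t}\ge n^{-C}$.
\end{proof}

\subsection{Probabilistic Degree Lower Bound}

\begin{proof}[Proof of Corollary~\ref{cor:pdeg}]
The function $4\eps^{9/10}(1-\eps)$ increases on $(0,1/3]$ and is below $1$ at $1/3$. So $4\eps(1-\eps)\le\eps^{1/10}$ on this interval. Let $d=\pdeg_\eps(f_n)$, and let $k$ be the least odd integer that is at least $20C\log n/\log(1/\eps)$. Lemma~\ref{lem:majority}, with $X=\emptyset$, gives $\err_{kd}(f_n)\le\eps^{k/20}\le n^{-C}$. By Theorem~\ref{thm:construct}, $kd>n/200$. The corollary follows because $k\le2+20C\log n/\log(1/\eps)$.
\end{proof}

\section{Extension to Correlation Bounds}\label{sec:corr}

We amplify the hardness of $f_n$ under the uniform distribution in two stages. The ingredients are standard: pairwise independent sampling, local decoding of multilinear forms, and Impagliazzo's hard-core proof of the XOR lemma~\cite{Imp95}. We give the details because the reductions must have low degree over the reals and must tolerate non-Boolean values.

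\begin{lemma}\label{lem:constant}
There are an integer $c$, a constant $\rho>0$, and functions $g_n:\zo^{(c+2)n}\to\zo$ computable in time $2^{O(n)}$ with an $\NP$ oracle, such that $\err_d(g_n)>2\rho$ for some $d=\Omega(n/\log n)$ and all large $n$.
\end{lemma}

\begin{proof}
Let $c=C+1$ and $2\rho=2^{-c}/10^4$. Identify $\zo^n$ with the field $\F_{2^n}$, so that addition is bitwise XOR. Give the $n^c$ tuples $j=(j_1,\dots,j_c)\in[n]^c$ distinct labels $\theta_j\in\F_{2^n}$. For $y,\sigma\in\F_{2^n}$ and $v=(v_1,\dots,v_c)\in(\zo^n)^c$, define
\[
g_n(y,\sigma,v)=\bigoplus_{j\in[n]^c}f_n(y+\theta_j\sigma)\cdot v_{1,j_1}\cdots v_{c,j_c}.
\]
For $b\in\zo^c$, let $v^{j,b}$ be $v$ with the bit $v_{i,j_i}$ flipped for each $i$ such that $b_i=1$. Since $g_n$ is $\F_2$-linear in each $v_i$,
\begin{equation}\label{eq:decode}
f_n(y+\theta_j\sigma)=\bigoplus_{b\in\zo^c}g_n(y,\sigma,v^{j,b})\qquad\text{for every }v.
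\end{equation}

Suppose a real polynomial $P$ of degree $d'$ differs from $g_n$ on at most a $2\rho$ fraction of inputs. Call $(y,\sigma)$ \emph{bad} if $\Pr_v[P(y,\sigma,v)\ne g_n(y,\sigma,v)]>2^{-c}/100$. By Markov's inequality, at most a $1/100$ fraction of the pairs are bad. Let
\[
X=\Bigl\{x\in\zo^n:\ \Pr_{j,\sigma}\bigl[(x+\theta_j\sigma,\sigma)\text{ is bad}\bigr]>1/10\Bigr\},\qquad\beta=|X|/2^n .
\]
We first show that $\beta\le2/n^c$. Put $Z(y,\sigma)=\Pr_j[y+\theta_j\sigma\in X]$. For uniform $(y,\sigma)$, the points $y+\theta_j\sigma$ are uniform and pairwise independent. So $\Ex[Z]=\beta$ and $\Var[Z]\le\beta/n^c$. The substitution $x=y+\theta_j\sigma$, followed by Cauchy--Schwarz, gives
\[
\frac\beta{10}\le\Ex[Z\cdot\mathbf 1_{\rm bad}]\le\beta\Pr[\text{bad}]+\sqrt{\Var[Z]\cdot\Pr[\text{bad}]}\le\frac\beta{100}+\frac1{10}\sqrt{\frac\beta{n^c}} .
\]
Thus $\beta\le1/(0.81\,n^c)\le2/n^c$.

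Now choose $j,\sigma,v$ uniformly. Let $\bP(x)$ be the real multilinear polynomial for the XOR of $2^c$ bits, applied to the values $P(x+\theta_j\sigma,\sigma,v^{j,b})$ for $b\in\zo^c$. Once $j$ and $\sigma$ are fixed, the map $x\mapsto x+\theta_j\sigma$ only negates some variables. Hence $\deg\bP\le2^cd'$. Each $v^{j,b}$ is uniform. So by \eqref{eq:decode} and a union bound, $\Pr[\bP(x)\ne f_n(x)]\le1/10+1/100$ for all $x\notin X$. Lemma~\ref{lem:majority}, with a suitable $k=O(\log n)$, gives
\[
\err_{k2^cd'}(f_n)\le3/n^c\le n^{-C}.
\]
By Theorem~\ref{thm:construct}, $d'>n/(200\cdot2^ck)$. So we may take $d=n/(200\cdot2^ck)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
We define $h$ at a large input length $N$. Write $\eta=\eta(N)$, and put
\[
s=\lceil\log(2/\eta)/\rho\rceil,\qquad n=\left\lfloor\frac N{(c+2)s}\right\rfloor,\qquad n'=(c+2)n .
\]
Note that $n=\Theta(N/\log(1/\eta))$ tends to infinity with $N$. Let $g=g_n$ and $d$ be as in Lemma~\ref{lem:constant}. Define
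\[
h_N(x_1,\dots,x_s)=g(x_1)\oplus\dots\oplus g(x_s),\qquad x_i\in\zo^{n'} .
\]
The remaining input bits are ignored, and in the analysis we may fix them by averaging. Clearly $h\in\ENP$. Let $k=O(1/\eta^2)$ be an odd integer with $(1-\eta^2)^{k/2}\le\rho$. Let $\mathcal M$ be the set of distributions $\mu$ on $\zo^{n'}$ with $\mu(x)\le2^{-n'}/\rho$ for all $x$.

\begin{claim}\label{clm:core}
There is a $\mu\in\mathcal M$ such that $\Pr_{x\sim\mu}[P(x)=g(x)]\le(1+\eta)/2$ for every real polynomial $P$ of degree at most $d/k$.
\end{claim}
\begin{proof}
Suppose not. The set $\mathcal M$ is compact and convex, and there are only finitely many possible sets of agreement. By the minimax theorem, some random polynomial $\bP$ of degree at most $d/k$ has $\Pr_{\bP,\,x\sim\mu}[\bP(x)=g(x)]>(1+\eta)/2$ for all $\mu\in\mathcal M$. Let $X$ be the set of $x$ with $\Pr[\bP(x)=g(x)]\le(1+\eta)/2$. Then $|X|<\rho2^{n'}$, for otherwise the uniform distribution on $X$ would lie in $\mathcal M$. Lemma~\ref{lem:majority}, with $\eps=(1-\eta)/2$, now gives $\err_d(g)\le2\rho$. This contradicts Lemma~\ref{lem:constant}.
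\end{proof}

Take $\mu$ from Claim~\ref{clm:core}. The uniform distribution on $\zo^{n'}$ equals $\rho\mu+(1-\rho)\nu$ for some distribution $\nu$. Sample each $x_i$ by first choosing between $\mu$ and $\nu$ with these weights. The probability that $\mu$ is never chosen is $(1-\rho)^s\le\eta/2$.

Let $P$ have degree at most $d/k$. Condition on any sequence of choices in which some $x_i$ is drawn from $\mu$, and on the values of all the other blocks. Then $h_N$ is either $g(x_i)$ or $1-g(x_i)$. Apply Claim~\ref{clm:core} to the restriction of $P$ in the first case, and to that of $1-P$ in the second. It shows that $P=h_N$ with conditional probability at most $(1+\eta)/2$. Altogether, $\Pr[P=h_N]\le1/2+\eta$. Finally,
\[
\frac dk=\Omega\left(\frac{\eta^2n}{\log n}\right)=\Omega\left(\frac{\eta^2N}{\log N\cdot\log(1/\eta)}\right),
\]
with absolute implied constants.
\end{proof}

\begin{thebibliography}{CHLLTV26}

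\bibitem[ABFR94]{ABFR94}
James Aspnes, Richard Beigel, Merrick Furst, and Steven Rudich.
\newblock The expressive power of voting polynomials.
\newblock {\em Combinatorica}, 14(2):135--148, 1994.

\bibitem[AC19]{AC19}
Josh Alman and Lijie Chen.
\newblock Efficient construction of rigid matrices using an NP oracle.
\newblock In {\em FOCS}, 2019.

\bibitem[AV26]{AV26}
Josh Alman and Virginia Vassilevska Williams.
\newblock Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
\newblock arXiv:2610.06783, 2026.

\bibitem[AW15]{AW15}
Josh Alman and Ryan Williams.
\newblock Probabilistic polynomials and Hamming nearest neighbors.
\newblock In {\em FOCS}, 2015.

\bibitem[Ben65]{Ben65}
V\'aclav E. Bene\v{s}.
\newblock {\em Mathematical Theory of Connecting Networks and Telephone Traffic}.
\newblock Academic Press, 1965.

\bibitem[BHPT20]{BHPT20}
Amey Bhangale, Prahladh Harsha, Orr Paradise, and Avishay Tal.
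\newblock Rigid matrices from rectangular PCPs.
\newblock In {\em FOCS}, 2020.

\bibitem[BV14]{BV14}
Eli Ben-Sasson and Emanuele Viola.
\newblock Short PCPs with projection queries.
\newblock In {\em ICALP}, 2014.

\bibitem[CHLLTV26]{CHLLTV26}
Eshan Chattopadhyay, Pooya Hatami, Chin Ho Lee, Shachar Lovett, Avishay Tal, and Emanuele Viola.
\newblock Exponential correlation bounds for polynomials.
\newblock arXiv:2609.28839, 2026.

\bibitem[CL21]{CL21}
Lijie Chen and Xin Lyu.
\newblock Inverse-exponential correlation bounds and extremely rigid matrices from a new derandomized XOR lemma.
\newblock In {\em STOC}, 2021.

\bibitem[CLW20]{CLW20}
Lijie Chen, Xin Lyu, and Ryan Williams.
\newblock Almost-everywhere circuit lower bounds from non-trivial derandomization.
\newblock In {\em FOCS}, 2020.

\bibitem[FS16]{FS16}
Lance Fortnow and Rahul Santhanam.
\newblock New non-uniform lower bounds for uniform classes.
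\newblock In {\em CCC}, 2016.

\bibitem[GS89]{GS89}
Yuri Gurevich and Saharon Shelah.
\newblock Nearly linear time.
\newblock In {\em Logic at Botik}, 1989.

\bibitem[HG91]{HG91}
Johan H{\aa}stad and Mikael Goldmann.
\newblock On the power of small-depth threshold circuits.
\newblock {\em Computational Complexity}, 1:113--129, 1991.

\bibitem[HV21]{HV21}
Xuangui Huang and Emanuele Viola.
\newblock Average-case rigidity lower bounds.
\newblock In {\em CSR}, 2021. Also ECCC TR20-193.

\bibitem[Imp95]{Imp95}
Russell Impagliazzo.
\newblock Hard-core distributions for somewhat hard problems.
\newblock In {\em FOCS}, 1995.

\bibitem[Li26]{Li26}
Xin Li.
\newblock More on correlation bounds for polynomials.
\newblock arXiv:2612.35847, 2026.

\bibitem[PS94]{PS94}
Alexander Polishchuk and Daniel A. Spielman.
\newblock Nearly-linear size holographic proofs.
\newblock In {\em STOC}, 1994.

\bibitem[Raz87]{Raz87}
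Alexander A. Razborov.
\newblock Lower bounds on the size of bounded depth circuits over a complete basis with logical addition.
\newblock {\em Mathematical Notes}, 41(4):333--338, 1987.

\bibitem[RV13]{RV13}
Alexander A. Razborov and Emanuele Viola.
\newblock Real advantage.
\newblock {\em ACM Transactions on Computation Theory}, 5(4), 2013.

\bibitem[Smo87]{Smo87}
Roman Smolensky.
\newblock Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
\newblock In {\em STOC}, 1987.

\bibitem[Smo93]{Smo93}
Roman Smolensky.
\newblock On representations by low-degree polynomials.
\newblock In {\em FOCS}, 1993.

\bibitem[Vio20]{Vio20}
Emanuele Viola.
\newblock New lower bounds for probabilistic degree and AC0 with parity gates.
\newblock ECCC TR20-015, 2020.

\bibitem[VW20]{VW20}
Nikhil Vyas and Ryan Williams.
\newblock Lower bounds against sparse symmetric functions of ACC circuits: Expanding the reach of \#SAT algorithms.
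\newblock In {\em STACS}, 2020.

\bibitem[Wil13]{Wil13}
Ryan Williams.
\newblock Improving exhaustive search implies superpolynomial lower bounds.
\newblock {\em SIAM Journal on Computing}, 42(3):1218--1244, 2013.

\bibitem[Wil14]{Wil14}
Ryan Williams.
\newblock Nonuniform ACC circuit lower bounds.
\newblock {\em Journal of the ACM}, 61(1):2:1--2:32, 2014.

\bibitem[Wil18]{Wil18}
Ryan Williams.
\newblock Limits on representing Boolean functions by linear combinations of simple functions: Thresholds, ReLUs, and low-degree polynomials.
\newblock In {\em CCC}, 2018.

\end{thebibliography}

\end{document}
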